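\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Permanent Hagedorn Pinning without a Hierarchy of Injection Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the nonequilibrium inverse temperature $\beta_S$ of a string sector heated by a reservoir above the Hagedorn temperature. Using steepest-entropy-ascent dynamics with an isotropic metric in each sector, Damian and Loaiza-Brito found pinning near $\beta_H$ as a transient, for densities $E^{-a}e^{\beta_HE}$ with $a<3$, and only when direct production of excited strings is slow. We prove that all three restrictions disappear for the metric induced by microscopic transition rates. First, every coarse-grained state with large energy spread $\sigma$ obeys $|\beta_S-\beta_H|=O(\sigma^{-1}\ln\sigma)$, whatever the dynamics. Second, any hot Markovian reservoir that obeys detailed balance, does not decouple and satisfies a growth bound sends $\sigma$ to infinity. Hence $\beta_S\to\beta_H$ for every $a$, every initial state of finite variance and any strength of direct production. The growth bound follows from unitarity when collisions occur at a rate at most proportional to string length, and its exponent is optimal. For tree-level closed-string absorption rates the deviation is $O(1/\langle H\rangle)$ and decays exponentially; an exact solution attains this order. We also obtain the large-cutoff plateau duration of the original two-sector model in closed form. Along emergent-string limits the late-time temperature is $\min(T_R,T_H)$ in any number of non-compact dimensions.}

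\begin{document}
\maketitle

\section{Introduction}

Heating a weakly coupled string gas mostly makes its strings longer. The reason is the growth of the density of states,
\begin{equation}
\Omega(E)\sim E^{-a}e^{\beta_HE},
\label{eq:dos}
\end{equation}
which leaves no canonical ensemble above $T_H=1/\beta_H$ \cite{Hagedorn,AtickWitten}. A string sector can nevertheless meet a hotter environment, for instance when its tension is lowered by warping or by the motion of a modulus. It then has no equilibrium state to relax to, and its temperature must be found from the dynamics.

Several results suggest that the answer is $T_H$. A system with an exponential spectrum acts as a thermostat in the microcanonical ensemble \cite{Moretto}. A long string radiates at $T_H$, and Amati and Russo observed that in a hotter bath its energy should grow without limit \cite{AmatiRusso}. Kinetic equations with rates proportional to string length describe relaxation below $T_H$ \cite{LoweThorlacius,Frey}, and master equations with Hagedorn degeneracies trap energy \cite{Behan}. A temperature that stays near $T_H$ is also an ingredient of recent reheating scenarios \cite{ChakrabortyKamal}.

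The closest work to ours is that of Damian and Loaiza-Brito \cite{DLB}, who made the question precise within steepest-entropy-ascent quantum thermodynamics (SEAQT) \cite{Beretta}. They follow the state-dependent inverse temperature
\begin{equation}
\beta_S=\frac{\Cov(\hat H,\hat S)}{\Var(\hat H)},\qquad \hat S=-\ln\hat\rho ,
\label{eq:betaS}
\end{equation}
in contact with a reservoir at $\beta_R<\beta_H$, and define its mobility $\mu$ by $\dot\beta_S=(4\mu/\tau)(\beta_R-\beta_S)$, with $\tau$ a relaxation time. For an isotropic dissipative metric they prove that $\mu=1$ on canonical states. They obtain pinning for $a<3$ by routing the energy through a band of light modes. Direct production of excited strings, modelled as a further isotropic channel, puts a floor under $\mu$ and makes the pinning transient. They conclude that pinning needs a hierarchy of injection rates and is not generic, and they leave open whether microscopic rates produce it.

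In this work we answer that question for Markovian reservoirs. We keep the definition in Eq.~\eqref{eq:betaS} and the coarse-grained description of \cite{DLB}, and let the transition rates determine the metric. Our aim is to show that pinning is then permanent, holds for every $a$ and needs no hierarchy, and to identify the property of the isotropic channel that leads to the opposite conclusion.

\section{Coarse-grained density of states of the string sector}
\label{sec:dos}

We divide the spectrum into shells of a fixed width, which we take as the unit of energy, and set $k_B=1$. Thus $\hat H=\sum_{n\ge1}n\,\hat\Pi_n$, where $\hat\Pi_n$ projects onto a shell containing $g_n>0$ states. The only property of the spectrum needed for the main result is
\begin{equation}
\ln g_n=\beta_Hn+h_n,\qquad h_{n+1}-h_n\longrightarrow0 .
\label{eq:H1}
\end{equation}
For explicit rates of convergence we use the more specific form
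\begin{equation}
g_n=A\,n^{-a}e^{\beta_Hn}\bigl(1+O(1/n)\bigr),\qquad a\in\mathbb R .
\label{eq:H2}
\end{equation}
A closed string in $d$ non-compact spatial directions has $a=1+d/2$, and an open string on a space-filling brane has $a=0$ \cite{Frey}. Eq.~\eqref{eq:H1} also allows a slowly varying exponent and multi-string corrections such as $h_n\propto\sqrt n$. A Kaluza--Klein gas is the case $\beta_H=0$.

Eq.~\eqref{eq:H1} implies that for each $\eta>0$ there is a $C_\eta\ge0$ with $|h_n-h_m|\le\eta|n-m|+C_\eta$. Taking the infimum over $\eta$ gives a nonnegative, nondecreasing, concave function $\psi$ with
\begin{equation}
|h_n-h_m|\le\psi(|n-m|),\qquad \lim_{x\to\infty}\psi(x)/x=0 .
\label{eq:psi}
\end{equation}
Under Eq.~\eqref{eq:H2} one may take $\psi(x)=|a|\ln(1+x)+C$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Nonequilibrium framework}
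\label{sec:framework}

We first separate the known ingredients from the new ones. SEAQT with a general metric is due to Beretta \cite{Beretta}, and its invariant families of canonical states are treated in \cite{BRS}. The gradient form of a reversible master equation is due to Maas and Mielke \cite{Maas,Mielke}. Sec.~\ref{sec:metrics} recalls these facts. To our knowledge the bound of Sec.~\ref{sec:bound}, the pinning results of Secs.~\ref{sec:main} and \ref{sec:rates} and the plateau law of Sec.~\ref{sec:compare} are new. The standard tools used in their proofs are credited where they enter.

\subsection{Dissipative metrics and master equations}
\label{sec:metrics}

A coarse-grained state is uniform within each shell, $\hat\rho=\sum_nP_n\hat\Pi_n/g_n$, and its entropy operator has eigenvalues $-\ln(P_n/g_n)$. The reservoir defines Gibbs weights and thermodynamic forces
\begin{equation}
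\nu_n=g_ne^{-\beta_Rn},\qquad X_n=-\ln(P_n/\nu_n).
\end{equation}
The weights need not be summable. Symmetric conductances $\Lambda_{nm}\ge0$ specify an inverse metric on the normalized states, and steepest ascent of the total entropy $\langle\hat S\rangle-\beta_R\langle\hat H\rangle$ reads
\begin{equation}
\dot P_n=\sum_m\Lambda_{nm}\,(X_n-X_m).
\label{eq:SEA}
\end{equation}
The isotropic reservoir of \cite{DLB}, $\dot P_n=(4/\tau)P_n(X_n-\langle X\rangle)$, is the choice $\Lambda_{nm}=4P_nP_m/\tau$.

A microscopic Markovian reservoir instead supplies rates $w_{nm}$ for the transitions $n\to m$, with $\nu_nw_{nm}=\nu_mw_{mn}$. The corresponding conductances are
\begin{equation}
\Lambda_{nm}=\nu_nw_{nm}\,\frac{e^{-X_m}-e^{-X_n}}{X_n-X_m},
\end{equation}
and with them Eq.~\eqref{eq:SEA} becomes
\begin{equation}
\dot P_n=\sum_{m\ne n}\bigl(P_mw_{mn}-P_nw_{nm}\bigr).
\label{eq:master}
\end{equation}
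The two dynamics therefore ascend the same entropy and differ only in the metric.

\subsection{A bound on the nonequilibrium temperature}
\label{sec:bound}

The first result does not involve the dynamics. \emph{Assume Eq.~\eqref{eq:H1}. Every coarse-grained state with $0<\sigma^2=\Var(\hat H)<\infty$ satisfies}
\begin{equation}
|\beta_S-\beta_H|\le\frac1\sigma\left[\frac12\ln(2+2\pi\sigma)+3+\frac54\,\psi(\sigma)\right].
\label{eq:bound}
\end{equation}
The right-hand side tends to zero as $\sigma\to\infty$, and under Eq.~\eqref{eq:H2} it is $O(\sigma^{-1}\ln\sigma)$.

To prove it, let $Y_n=-\ln P_n\ge0$ and write $\sd$ for the standard deviation in the state. The entropy eigenvalue is $\beta_Hn+h_n+Y_n$, so the Cauchy--Schwarz inequality gives
\begin{equation}
|\beta_S-\beta_H|=\frac{|\Cov(n,Y+h)|}{\sigma^2}\le\frac{\sd(Y)+\sd(h)}{\sigma}.
\label{eq:CS}
\end{equation}
Put $u_n=1+(n-\langle n\rangle)^2/\sigma^2$. Then $\langle u\rangle=2$. Also $\sum_nu_n^{-1}\le1+\pi\sigma$, because the lattice sum of a unimodal function is at most its maximum plus its integral. Hence
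\begin{equation}
\langle e^{Y/2}\rangle=\sum_n\sqrt{P_n}\le\Bigl(\langle u\rangle\sum_nu_n^{-1}\Bigr)^{1/2}\le e^{\ell/2},
\qquad \ell:=\ln(2+2\pi\sigma).
\label{eq:sqrt}
\end{equation}
Markov's inequality gives $\Pr(Y>\ell+y)\le e^{-y/2}$, and therefore
\begin{equation}
\bigl\langle(Y-\ell)_+^2\bigr\rangle\le\int_0^\infty2y\,e^{-y/2}\,dy=8 .
\label{eq:Ytail}
\end{equation}
Now $Y=\min(Y,\ell)+(Y-\ell)_+$, and the first term lies in $[0,\ell]$. It follows that $\sd(Y)\le\ell/2+\sqrt8$.

For the remaining term, concavity gives $\psi(x)\le\psi(\sigma)\max(1,x/\sigma)$. With $n$ and $n'$ drawn independently from $P$,
\begin{equation}
\Var(h)=\tfrac12\bigl\langle(h_n-h_{n'})^2\bigr\rangle
\le\tfrac12\psi(\sigma)^2\Bigl\langle1+\frac{(n-n')^2}{\sigma^2}\Bigr\rangle=\tfrac32\psi(\sigma)^2 .
\end{equation}
Substitution into Eq.~\eqref{eq:CS} proves Eq.~\eqref{eq:bound}.

The logarithm cannot be removed in general. Under Eq.~\eqref{eq:H2} with $a\ne0$, equal weights on the shells $1$ and $1+2\sigma$ give $\beta_S-\beta_H\simeq-a\ln\sigma/(2\sigma)$. We also note that $1\le(\max_nP_n)^{1/2}\sum_n\sqrt{P_n}$, so Eq.~\eqref{eq:sqrt} implies
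\begin{equation}
2+2\pi\sigma\ge\frac1{\max_nP_n}.
\label{eq:maxP}
\end{equation}
To prove pinning it is therefore enough to show that no shell keeps a finite share of the probability. Neither a closure nor an equation for $\dot\beta_S$ is needed.

\section{Open-system dynamics and permanent pinning}
\label{sec:open}

\subsection{Reservoir rates and the role of unitarity}
\label{sec:kernels}

We consider time-independent rates that satisfy
\begin{align}
&\nu_nw_{nm}=\nu_mw_{mn}, \label{eq:R1}\\
&w_{n,n+1}\ge w_*>0, \label{eq:R2}\\
&\sum_{k\ge1}k^{l}\,w_{n,n+k}\le Cn^{l},\qquad l=1,2 . \label{eq:R3}
\end{align}
The first condition is detailed balance. The second says that the reservoir does not decouple at high energy. The third bounds the growth of the absorbed power and of its fluctuations. Jumps of every size are allowed, including direct production of a highly excited state from the lowest shell. The constant in Eq.~\eqref{eq:R3} is arbitrary, so these channels may be faster than the cascade $n\to n+1$ by any factor.

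It was suggested in \cite{DLB} that the degeneracy of the final states might overcome the Boltzmann suppression of hard processes. Unitarity prevents this, as a standard collision model \cite{Rau} shows. The string sector collides with fresh parcels of the reservoir, each containing any number of quanta. A parcel has shells $\hat Q_j$ of energy $j\ge0$, with probabilities $\wp_j=e^{-\beta_Rj}\,\Tr\,\hat Q_j/Z$. We assume that its partition function converges at some $\beta<\beta_R$, so that $\wp_j$ decays exponentially. Collisions at total energy $N$ occur at a rate $\Gamma_N\le CN$, at most proportional to the available string length.

Let a collision act by any energy-conserving, time-reversal invariant unitary $\hat U$. Then
\begin{equation}
w_{nm}=\sum_N\Gamma_N\frac{e^{-\beta_R(N-n)}}{Zg_n}\,T_N(n,m),\qquad
T_N(n,m)=\Tr\bigl[(\hat\Pi_m\otimes\hat Q_{N-m})\,\hat U\,(\hat\Pi_n\otimes\hat Q_{N-n})\,\hat U^\dagger\bigr].
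\end{equation}
Time reversal makes $T_N$ symmetric, which gives Eq.~\eqref{eq:R1}. Unitarity gives $\sum_mT_N(n,m)=g_n\Tr\,\hat Q_{N-n}$, and the energy gained cannot exceed the energy $j=N-n$ of the parcel. Therefore
\begin{equation}
\sum_{k\ge1}k^l\,w_{n,n+k}\le\sum_j\Gamma_{n+j}\,\wp_j\,j^l\le C_l\,n .
\label{eq:unitarity}
\end{equation}
The final-state degeneracy has dropped out, and Eq.~\eqref{eq:R3} holds at any strength of the interaction.

\subsection{Pinning for an arbitrary reservoir}
\label{sec:main}

We can now state the main result. \emph{Assume Eqs.~\eqref{eq:H1} and \eqref{eq:R1}--\eqref{eq:R3}, and let $\beta_R<\beta_H$. For every coarse-grained initial state of finite variance, Eq.~\eqref{eq:master} has a unique normalized solution for all $t\ge0$. Its variance is finite at each time, and}
\begin{equation}
\langle\hat H\rangle\to\infty,\qquad \Var(\hat H)\to\infty,\qquad \beta_S(t)\to\beta_H\qquad(t\to\infty).
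\label{eq:main}
\end{equation}
\emph{If instead $\beta_R>\beta_H$ and $P_n(0)\le C\nu_n$, then $\beta_S(t)\to\beta_R$.}

The proof is given in Appendix~\ref{app:spread}. Its central step is that a hot reservoir forces
\begin{equation}
\max_nP_n(t)\longrightarrow0 .
\label{eq:spread}
\end{equation}
This is stronger than the escape of probability to high energy, since a narrow packet could escape with any value of $\beta_S$. We exclude such a packet by showing that each passage through a shell would reduce the trace distance between the state and a time translate of itself by a fixed amount. That distance is bounded and cannot increase. Once Eq.~\eqref{eq:spread} is known, Eq.~\eqref{eq:main} follows from Eqs.~\eqref{eq:maxP} and \eqref{eq:bound}.

In particular, the mobility has no floor. Its average over an interval is
\begin{equation}
\bar\mu(t,t')=\frac{\tau}{4(t'-t)}\ln\frac{\beta_S(t)-\beta_R}{\beta_S(t')-\beta_R},
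\end{equation}
which tends to zero as $t\to\infty$, uniformly in $t'\ge t+\tau$. The result includes $a>3$, where the variance of canonical states stays bounded as $\beta\to\beta_H^+$. In that case the state leaves the canonical family, and the divergent variance is produced by the dynamics.

The proof of Eq.~\eqref{eq:spread} uses only Eqs.~\eqref{eq:H1}, \eqref{eq:R1}, \eqref{eq:R2} and finite exit rates. Without Eq.~\eqref{eq:R3}, pinning can thus fail only through a loss of probability or an infinite variance at a finite time. The linear growth allowed for the power is optimal for preventing this. A nearest-neighbour chain reaches infinity in finite time if and only if $\sum_n(\nu_nw_{n,n+1})^{-1}\sum_{m\le n}\nu_m<\infty$ \cite{Anderson}. Here $\sum_{m\le n}\nu_m\le C\nu_n$, so this happens for $w_{n,n+1}=n^{s}$ with any $s>1$.

Eq.~\eqref{eq:main} also extends to states with coherences. It holds for any initial density operator supported on finitely many shells, provided the evolution is linear and positive, commutes with shell averaging and induces Eq.~\eqref{eq:master} on the populations. This is shown in Appendix~\ref{app:quantum}.

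\subsection{Rate of approach for string absorption}
\label{sec:rates}

Firrotta, Kiritsis and Niarchos computed the tree-level cross-sections for a bosonic string of mass $M$, in an arbitrary excited state, to absorb a massless quantum of energy $\omega$ \cite{FKN}. In $D$ non-compact spacetime dimensions they are
\begin{equation}
\Sigma_{\rm open}=\pi\ell_s^{D-2}g_o^2,\qquad \Sigma_{\rm closed}=2\pi\ell_s^{D}g_c^2\,M\omega ,
\end{equation}
where $\ell_s$ is the string length and $g_o$, $g_c$ are the couplings. We neglect the motion of the string, multiply by the thermal flux, proportional to $\omega^{D-2}/(e^{\beta_R\omega}-1)$, and bin $\omega$ into shells. This gives $w_{n,n+k}=n^s\varphi_k$ with exponentially decaying $\varphi_k$, where $s=0$ for open strings and $s=1$ for closed strings. The downward rates are fixed by Eq.~\eqref{eq:R1}.

To allow for corrections we assume only
\begin{equation}
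|w_{n,n+k}-n^s\varphi_k|\le Cn^{s-1}e^{-ck},\qquad 0\le\varphi_k\le Ce^{-ck},\qquad\varphi_1>0 ,
\label{eq:scaling}
\end{equation}
for $k\ge1$. An $n$-independent direct production rate with an exponential tail is included at any strength. It enters the error term for $s=1$ and adds to $\varphi_k$ for $s=0$. With $b=\beta_H-\beta_R>0$, define
\begin{equation}
\gamma=\sum_{k\ge1}k\varphi_k\,(1-e^{-bk}),\qquad \mathcal D=\sum_{k\ge1}k^2\varphi_k\,(1+e^{-bk}).
\label{eq:gamma}
\end{equation}
\emph{Assume Eqs.~\eqref{eq:H2}, \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:scaling}, and let the initial state have finite moments of all orders. Then for every $a$, as $t\to\infty$,}
\begin{align}
s=1:&\qquad \langle\hat H\rangle\sim C_0\,e^{\gamma t}\ \ (C_0>0), &&|\beta_S-\beta_H|\le\frac{C}{\langle\hat H\rangle},
\label{eq:closed}\\
s=0:&\qquad \langle\hat H\rangle\sim\gamma t,\quad\sigma^2\sim\mathcal Dt, &&|\beta_S-\beta_H|\le\frac{C\ln t}{\sqrt t}.
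\label{eq:openrate}
\end{align}
The derivation is in Appendix~\ref{app:rates}. The order in Eq.~\eqref{eq:closed} is attained in Sec.~\ref{sec:exact}. We do not claim that the bound in Eq.~\eqref{eq:openrate} is sharp.

The perturbative spectrum ends at some energy $E_{\max}$, at the latest at the string/black-hole correspondence point \cite{HP}. Suppose that all transitions to shells above $E_{\max}$ are deleted, and that the initial state has fixed finite support. Appendix~\ref{app:rates} shows that $\beta_S\to\beta_H$ in any limit in which $t\to\infty$ and
\begin{equation}
e^{\gamma t}/E_{\max}\to0\quad(s=1),\qquad t/E_{\max}\to0\quad(s=0).
\label{eq:cutoff}
\end{equation}
At fixed rates, the duration of the plateau therefore diverges with the cutoff.

\subsection{An exactly solvable direct drive}
\label{sec:exact}

For $a<1$, take the weights and nearest-neighbour rates
\begin{equation}
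g_n\propto\frac{\Gamma(n-a)}{\Gamma(n)}\,e^{\beta_Hn},\qquad w_{n,n+1}=\varphi\,(n-a),\qquad w_{n+1,n}=\varphi\,e^{-b}\,n .
\end{equation}
They satisfy all our assumptions with $s=1$ and $\gamma=\varphi(1-e^{-b})$. This is the linear birth--death process with immigration, which is known to preserve negative binomial distributions \cite{Kendall}; see \cite{AOSW} for the general question of canonical invariance. Here those distributions are the canonical states,
\begin{equation}
P_n=(1-z)^{1-a}\frac{\Gamma(n-a)}{\Gamma(1-a)\Gamma(n)}\,z^{n-1},\qquad z=e^{-(\beta_S-\beta_H)} .
\end{equation}
After division by $P_n$, the two sides of Eq.~\eqref{eq:master} are the common factor $(n-1)/z-(n-a)$ multiplied by $\dot z/(1-z)$ and by $\varphi(1-e^{-b}z)$, respectively. Thus $\dot z=\varphi(1-z)(1-e^{-b}z)$, or
\begin{equation}
\dot\beta_S=-\varphi\,\bigl(e^{\beta_S-\beta_H}-1\bigr)\bigl(1-e^{-(\beta_S-\beta_R)}\bigr).
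\end{equation}
The solution is
\begin{equation}
\frac1{1-z(t)}=\Bigl(\frac1{1-z(0)}+\frac1{e^b-1}\Bigr)e^{\gamma t}-\frac1{e^b-1}.
\end{equation}
Since $\langle\hat H\rangle=1+(1-a)z/(1-z)$, we find $(\beta_S-\beta_H)\langle\hat H\rangle\to1-a$, which attains the order in Eq.~\eqref{eq:closed}.

In this example the reservoir acts directly on the Hagedorn sector, there is no light band, and the state is canonical at all times. The mobility nevertheless vanishes linearly at $\beta_H$. Unit mobility on canonical states is therefore a property of the isotropic metric, and does not hold for direct driving in general.

\subsection{Relation to the isotropic channel and the two-sector plateau}
\label{sec:compare}

On a canonical state the isotropic channel delivers the power
\begin{equation}
\frac{d\langle\hat H\rangle}{dt}=\frac4\tau\,\Var(\hat H)\,(\beta_S-\beta_R),
\label{eq:isopower}
\end{equation}
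whereas Eq.~\eqref{eq:R3} gives $d\langle\hat H\rangle/dt\le C\langle\hat H\rangle$ in every state. Let $\delta=\beta_S-\beta_H\to0^+$. The ratio $\langle\hat H\rangle/\Var(\hat H)$ is $O(\delta)$ for $a<2$ and $O(\delta|\ln\delta|)$ for $a=2$. It also vanishes for $2<a\le3$, where only the variance diverges. So whenever the canonical variance diverges, no reservoir obeying Eq.~\eqref{eq:R3} can supply the power in Eq.~\eqref{eq:isopower}, however large $\tau$ is. The mobility floor of \cite{DLB} comes from this excess power.

The same feature fixes the plateau duration in the two-sector model of \cite{DLB}, which for a truncated tail was found there numerically. The model has a canonical light band, with continuous variance $V_1(\beta_1)>0$, and a canonical tail, with density \eqref{eq:dos} on $[E_0,E_{\max}]$ and variance $V_2(\beta_2)$. Its equations are
\begin{align}
\dot\beta_1&=\frac{4\chi}{\tau_1}(\beta_2-\beta_1)+\frac4{\tau_{R1}}(\beta_R-\beta_1),
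&\chi&=\frac{V_2/\tau_2}{V_1/\tau_1+V_2/\tau_2},\nonumber\\
\dot\beta_2&=\frac{4(1-\chi)}{\tau_2}(\beta_1-\beta_2)+\frac4{\tau_{R2}}(\beta_R-\beta_2),
&\beta_S&=\frac{V_1\beta_1+V_2\beta_2}{V_1+V_2}.
\label{eq:twosector}
\end{align}
Start from $\beta_1=\beta_2=\beta_0>\beta_H$, and let $t_\times$ be the time at which $\beta_2$ reaches $(\beta_H+\beta_R)/2$. Define
\begin{equation}
\beta_1^*=\frac{\tau_{R1}\beta_H+\tau_1\beta_R}{\tau_1+\tau_{R1}},\qquad
J_*=\frac{4b\,V_1(\beta_1^*)}{\tau_1+\tau_{R1}},\qquad
\kappa=\frac{4b\,E_{\max}^2}{\tau_{R2}\,J_*},
\end{equation}
where $\beta_1^*$ is the stationary band value found in \cite{DLB}. \emph{For every $a\ge1$, as $E_{\max}\to\infty$ with $\tau_{R2}$ scaled so that $\kappa\ge0$ is fixed,}
\begin{equation}
\frac{J_*\,t_\times}{E_{\max}}\longrightarrow\int_0^1\frac{dx}{1+\kappa x(1-x)}
=\frac{4}{\sqrt{\kappa(\kappa+4)}}\,\operatorname{artanh}\sqrt{\frac{\kappa}{\kappa+4}},
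\label{eq:plateau}
\end{equation}
\emph{and $\beta_S\to\beta_H$ uniformly on $[\eta t_\times,(1-\eta)t_\times]$ for each $\eta\in(0,1/2)$.} The proof is in Appendix~\ref{app:twosector}.

The limit does not depend on $a$. The plateau thus exists for $a>3$ in the original model too, and the near coincidence of the curves for $a=3/2$ and $a=5/2$ reported in \cite{DLB} is to be expected. For the parameters used there ($V_1=5/\beta_1^2$, $\beta_R=0.6\beta_H$, $E_{\max}=150/\beta_H$ and $\tau_1=\tau_{R1}=\tau_D$), Eq.~\eqref{eq:plateau} gives $24\,\tau_D$ at $\kappa=0$, against the reported value of about $25\,\tau_D$. At $\tau_{R2}=10^3\tau_D$ it gives a surviving fraction of $0.54$, against about $0.7$. The comparison is only indicative, since those runs have a finite cutoff and non-canonical initial data.

Eq.~\eqref{eq:plateau} also shows that the isotropic channel starts to shorten the plateau at $\tau_{R2}\propto E_{\max}^2$. The hierarchy it requires grows without bound with the long-string phase space, while the rates of Sec.~\ref{sec:kernels} require none.

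\section{Consequences for the Swampland Distance Conjecture}
\label{sec:SDC}

In an emergent-string limit the string scale falls exponentially with the proper distance $\Delta$ in moduli space \cite{OoguriVafa,LLW}. Following \cite{DLB}, we write $\beta_H(\Delta)=\beta_H(0)e^{\alpha\Delta}$ and hold $\beta_R$ fixed. The reservoir is then hotter than the Hagedorn scale beyond $\Delta_*=\alpha^{-1}\ln[\beta_R/\beta_H(0)]$. The signature of this point proposed in \cite{DLB} is a divergent equilibrium variance. It is absent for $a>3$, and hence for closed strings in $d\ge5$.

The result of Sec.~\ref{sec:main} gives a signature without this restriction. Hold the moduli at a value $\Delta\ne\Delta_*$, and take any initial state of finite support and any reservoir satisfying Eqs.~\eqref{eq:R1}--\eqref{eq:R3}. Then
\begin{equation}
\lim_{t\to\infty}T_S=\min\bigl\{T_R,T_H(\Delta)\bigr\}
=\begin{cases}T_R,&\Delta<\Delta_*,\\ T_R\,e^{-\alpha(\Delta-\Delta_*)},&\Delta>\Delta_* .\end{cases}
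\label{eq:SDC}
\end{equation}
The second line was proposed in \cite{DLB} as a transient that depends on the hierarchy of rates. Here it is the exact late-time limit for every $a$.

A Kaluza--Klein gas with $\ln g_n\propto n^{(D-1)/D}$ satisfies Eq.~\eqref{eq:H1} with $\beta_H=0$. It always lies on the branch $\beta_R>\beta_H$, so $T_S\to T_R$ at every distance. Within the range of validity of these densities of states, the kink in Eq.~\eqref{eq:SDC} distinguishes the two kinds of limit in any dimension.

The onset of energy growth is also independent of $a$. If the $\varphi_k$ are continuous in $\Delta$ with a uniform exponential bound, Eq.~\eqref{eq:gamma} gives
\begin{equation}
\gamma\simeq\alpha\beta_R\,(\Delta-\Delta_*)\sum_{k\ge1}k^2\varphi_k,\qquad\Delta\to\Delta_*^+ .
\end{equation}

\section{Conclusions}

We have shown that a Hagedorn sector coupled to a hotter Markovian reservoir has a nonequilibrium temperature that converges to $T_H$. The argument has two parts. A broad energy distribution forces $\beta_S$ close to $\beta_H$, and a hot reservoir with detailed balance makes the distribution broad. The conclusion does not depend on the exponent $a$ or on the ratio of direct to indirect injection rates.

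The calculations of \cite{DLB} for the isotropic metric are not in question. However, that metric feeds the sector with a power proportional to its variance, which unitary collisions at a rate proportional to string length cannot supply. Its mobility floor therefore does not describe direct production by such collisions.

Our results assume a reservoir that is Markovian and is not depleted, dynamics that closes on the shell populations, fixed moduli and no gravitational backreaction. Three extensions are natural. The first is a time-dependent $\beta_H$, as in a cosmological trajectory. The second is to follow the distribution of energy among individual strings with the kinetic equations of \cite{LoweThorlacius,Frey}, without averaging over shells. The third is to continue the evolution through the correspondence point, where Eq.~\eqref{eq:dos} ceases to apply.

\appendix

\section{Spreading of the energy distribution}
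\label{app:spread}

We use the standard theory of the minimal jump process with rates $w_{nm}$ \cite{Anderson}. Its generator is $(\mathcal LF)(n)=\sum_mw_{nm}(F(m)-F(n))$. Its transition matrix $p_t$ is a strongly continuous contraction semigroup on $\ell^1$, and $P(t)=P(0)p_t$ is the smallest nonnegative solution of Eq.~\eqref{eq:master}. The matrix $p_t$ is the increasing limit of the matrices $p_t^N$ of the process killed at the time $t_N$ when it first leaves $\{1,\dots,N\}$.

\subsection*{Global existence}

By Eq.~\eqref{eq:R3}, $\mathcal Ln^2\le\sum_{k\ge1}(2nk+k^2)w_{n,n+k}\le Cn^2$. Dynkin's formula and Gronwall's inequality give $\langle n^2\rangle_{t\wedge t_N}\le e^{Ct}\langle n^2\rangle_0$. Hence $\Pr(t_N\le t)\le e^{Ct}\langle n^2\rangle_0/N^2\to0$, and no probability is lost. By minimality the normalized solution is unique. Fatou's lemma gives $\langle n^2\rangle_t\le e^{Ct}\langle n^2\rangle_0$. The process is irreducible by Eqs.~\eqref{eq:R1} and \eqref{eq:R2}, so $\sigma>0$ for $t>0$.

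\subsection*{Decay of return probabilities}

Let $\beta_R<\beta_H$. Since $\nu_{n+1}/\nu_n\to e^{\beta_H-\beta_R}>1$, there are $B$ and $\theta<1$ with $\nu_n/\nu_{n+k}\le B^2\theta^{2k}$ for all $n$ and $k\ge0$. For finitely supported $f$, telescoping gives
\begin{equation}
\sqrt{\nu_n}\,|f_n|\le B\sum_{k\ge0}\theta^k\sqrt{\nu_{n+k}}\,|f_{n+k+1}-f_{n+k}| .
\end{equation}
Taking $\ell^2$ norms and using Eq.~\eqref{eq:R2}, we obtain a discrete Hardy inequality (compare \cite{Miclo}),
\begin{equation}
\mathcal E(f):=\frac12\sum_{n,m}\nu_nw_{nm}(f_n-f_m)^2\ge\lambda\sum_n\nu_nf_n^2,\qquad\lambda=\frac{w_*(1-\theta)^2}{B^2}.
\end{equation}
Longer jumps only add nonnegative terms to $\mathcal E$, which is why their strength does not matter.

The killed generator is a finite self-adjoint matrix in $\ell^2(\nu)$ with quadratic form $-\mathcal E$. Its spectral decomposition gives, after $N\to\infty$,
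\begin{equation}
p_t(n,m)\le\sqrt{\nu_m/\nu_n}\;e^{-\lambda t},\qquad p_{u+t}(n,n)\le e^{-\lambda t}p_u(n,n).
\label{eq:gap}
\end{equation}
Now decompose at the first visit to $n$, both for the process and for its samples at spacing $u$. For any $u>0$ and $t_0\ge0$,
\begin{align}
\int_0^\infty P_n(t)\,dt&\le G_n:=\int_0^\infty p_t(n,n)\,dt\le u+\frac{p_u(n,n)}{\lambda},
\label{eq:green1}\\
\sum_{j\ge0}P_n(t_0+ju)&\le\sum_{j\ge0}p_{ju}(n,n)\le\frac1{1-e^{-\lambda u}} .
\label{eq:green2}
\end{align}

\subsection*{Proof of Eq.~\eqref{eq:spread}}

We compare the state with its time translate, an idea familiar from the zero--two law \cite{OrnsteinSucheston}. Fix $\eta\in(0,1)$. Choose $t_\eta>0$ such that $\|P(t')-P(0)\|_1\le\eta/2$ for $0\le t'\le t_\eta$. By contractivity, $\|P(t+t')-P(t)\|_1\le\eta/2$ for all $t$. Put $u=\eta t_\eta/4$, and choose an integer $K$ with $K\eta/2>(1-e^{-\lambda u})^{-1}$. Define
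\begin{equation}
v(t)=P(t+u)-P(t).
\end{equation}
Since $v(t+t')=v(t)p_{t'}$, the norm $\|v(t)\|_1$ is nonincreasing and has a limit.

Suppose that $P_n(t)\ge\eta$ for some $n$ and some $t\ge Ku$. Then $P_n\ge\eta/2$ on $[t,t+t_\eta]$, so the left-hand side of Eq.~\eqref{eq:green1} is at least $2u$. Consequently
\begin{equation}
1\ge p_u(n,n)\ge\lambda u .
\label{eq:return}
\end{equation}

By Eq.~\eqref{eq:green2} and the choice of $K$, we have $P_n<\eta/2$ at one of the times $t-u,\dots,t-Ku$, and also at one of the times $t+u,\dots,t+Ku$. Telescoping then gives times $t_1=t-iu$ and $t_2=t+ju$, with $1\le i\le K$ and $0\le j<K$, such that
\begin{equation}
v_n(t_1)\ge\frac{\eta}{2K},\qquad v_n(t_2)\le0 .
\end{equation}

Evolve the positive and negative parts of $v(t_1)$ separately, and write $A^\pm=v^\pm(t_1)\,p_{t_2-t_1}$. Then $v(t_2)=A^+-A^-$. By Eq.~\eqref{eq:return} and the Chapman--Kolmogorov equation,
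\begin{equation}
A_n^-\ge A_n^+\ge v_n(t_1)\,p_u(n,n)^{i+j}\ge\frac{\eta}{2K}(\lambda u)^{2K}.
\end{equation}
Since $\|A^+-A^-\|_1=\|A^+\|_1+\|A^-\|_1-2\sum_m\min(A_m^+,A_m^-)$, it follows that
\begin{equation}
\|v(t-Ku)\|_1-\|v(t+Ku)\|_1\ge\|v(t_1)\|_1-\|v(t_2)\|_1\ge\frac\eta K(\lambda u)^{2K}.
\end{equation}
The right-hand side is independent of $n$ and $t$, while the left-hand side tends to zero as $t\to\infty$. Hence $\max_nP_n(t)<\eta$ at all late times, which proves Eq.~\eqref{eq:spread}. Every finite set of shells then has vanishing probability, so $\langle\hat H\rangle\to\infty$.

\subsection*{A colder reservoir}

If $\beta_R>\beta_H$, the weights $\nu_n$ decay exponentially. The process is irreducible, non-explosive and reversible with respect to a summable measure, so $P(t)\to\nu/\sum_m\nu_m$. Since $\nu p_t=\nu$, the bound $P_n\le C\nu_n$ persists in time. All sums in Eq.~\eqref{eq:betaS} are then dominated by exponentially decaying sequences, and $\beta_S$ converges to its value $\beta_R$ in the Gibbs state.

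\section{States with coherences}
\label{app:quantum}

For a density operator $\hat\rho$, let $\bar\rho=\sum_nq_n\hat\Pi_n$ be its shell average, with $q_n=\Tr(\hat\rho\hat\Pi_n)/g_n$. The two states have the same energy distribution. The covariance in Eq.~\eqref{eq:betaS} is the symmetrized one, and logarithms and inverses are taken on supports. We show that
\begin{equation}
\hat\rho\le K\bar\rho\quad\Longrightarrow\quad\bigl|\beta_S[\hat\rho]-\beta_S[\bar\rho]\bigr|\le\frac{\sqrt{K-1}}{\sigma}.
\label{eq:quantum}
\end{equation}

Since $\ln\bar\rho$ is a function of $\hat H$, the difference equals $-\Cov_{\hat\rho}(\hat H,\ln\hat\rho-\ln\bar\rho)/\sigma^2$. By the Cauchy--Schwarz inequality its modulus is at most $\|(\ln\hat\rho-\ln\bar\rho)\hat\rho^{1/2}\|_2/\sigma$.

Write $\hat\rho=\sum_i\rho_i|i\rangle\langle i|$ with $\rho_i>0$. Following \cite{NS}, give the pair $(i,n)$ the probability $\rho_i\langle i|\hat\Pi_n|i\rangle$, and put $R=\rho_i/q_n$. The squared norm above is $\langle\ln^2R\rangle$. The inequality $\rho_i|i\rangle\langle i|\le K\bar\rho$ implies $\rho_i\langle i|\bar\rho^{-1}|i\rangle\le K$, so $\langle R\rangle\le K$. Also $\langle R^{-1}\rangle\le\Tr\,\bar\rho=1$. Eq.~\eqref{eq:quantum} now follows from $\ln^2R\le R+R^{-1}-2$.

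A state supported on finitely many shells satisfies $\hat\rho\le K\bar\rho$ for some $K$. A positive linear evolution that commutes with shell averaging preserves this inequality with the same $K$. Since $\sigma\to\infty$, Eq.~\eqref{eq:main} carries over to $\hat\rho(t)$.

\section{Derivation of the rates of approach}
\label{app:rates}

Set $\varphi_{-k}=e^{-bk}\varphi_k$ for $k\ge1$, so that $\gamma=\sum_{k\ne0}k\varphi_k$ and $\mathcal D=\sum_{k\ne0}k^2\varphi_k$. For $1\le k<n$ we have $n/(n-k)\le1+k$, and Eq.~\eqref{eq:H2} gives $\nu_{n-k}/\nu_n=e^{-bk}[1+O((1+k)^C/n)]$. Detailed balance then extends Eq.~\eqref{eq:scaling} to downward jumps:
\begin{equation}
|w_{n,n+k}-n^s\varphi_k|\le Cn^{s-1}e^{-c|k|},\qquad k\ne0 .
\end{equation}
For $k\le-n$ the rate is zero, and the bound holds because $n\le|k|$.

For an allowed jump, $(n+k)/n$ lies between $(1+|k|)^{-1}$ and $1+|k|$. Taylor remainders therefore grow only polynomially in $|k|$ and can be summed. For each fixed $p$,
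\begin{align}
\mathcal Ln^p&=p\gamma\,n^{p+s-1}+O(n^{p+s-2}), & \sum_kk^2w_{n,n+k}&=\mathcal Dn^s+O(n^{s-1}),\nonumber\\
\mathcal L\ln n&=\gamma\,n^{s-1}+O(n^{s-2}), & \sum_kw_{n,n+k}\ln^2\frac{n+k}{n}&=O(n^{s-2}).
\label{eq:gen}
\end{align}
As in Appendix~\ref{app:spread}, all moments are bounded on finite time intervals. Hence $d\langle F\rangle/dt=\langle\mathcal LF\rangle$ for polynomially bounded $F$, and in particular
\begin{equation}
\frac{d\sigma^2}{dt}=2\,\Cov(n,\mathcal Ln)+\Bigl\langle\sum_kk^2w_{n,n+k}\Bigr\rangle .
\label{eq:vardot}
\end{equation}
Since $\inf_n\nu_n>0$, Eq.~\eqref{eq:gap} also gives
\begin{equation}
P_n(t)\le Ce^{bn-\lambda t}.
\label{eq:low}
\end{equation}

\subsection*{The case $s=1$}

By Eq.~\eqref{eq:CS}, it suffices to show that $\sd(h)$ and $\sd(Y)$ stay bounded while $\sigma$ and $\langle n\rangle$ grow as $e^{\gamma t}$. We write $\|F\|=\langle F^2\rangle^{1/2}$.

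\emph{(i) The logarithm of the energy.} Outside a finite set of shells, $\mathcal Ln^{-2}\le-\gamma n^{-2}$. With Eq.~\eqref{eq:low} this gives $d\langle n^{-2}\rangle/dt\le-\gamma\langle n^{-2}\rangle+Ce^{-\lambda t}$, so $\|1/n\|\le Ce^{-ct}$. For $W=\|\ln n-\gamma t\|$, Eq.~\eqref{eq:gen} gives
\begin{equation}
\frac{dW^2}{dt}\le C(W+1)\,\|1/n\|\le C(1+W^2)\,e^{-ct}.
\end{equation}
Thus $W$ is bounded. Since $h_n=-a\ln n+O(1)$, so is $\sd(h)$.

\emph{(ii) Mean and variance.} Since $d\langle n\rangle/dt=\gamma\langle n\rangle+O(1)$, the product $e^{-\gamma t}\langle n\rangle$ converges. The limit is positive, because Jensen's inequality gives $\ln\langle n\rangle\ge\gamma t-W$. Next, $d\langle n^2\rangle/dt=2\gamma\langle n^2\rangle+O(e^{\gamma t})$ gives $\sigma\le Ce^{\gamma t}$. Eq.~\eqref{eq:vardot} gives $\dot\sigma\ge\gamma\sigma-C$. We know that $\sigma\to\infty$, so $\sigma\ge ce^{\gamma t}$ at late times.

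\emph{(iii) A pointwise bound.} Let $f_m=\int_0^\infty p_t^N(m,n)\,dt$, with $N\ge n$. The killed generator maps $f$ to minus the indicator of $n$, so $\mathcal E(f)=\nu_nf_n$. Telescoping and the Cauchy--Schwarz inequality give $f_n^2\le\mathcal E(f)\sum_{j\ge n}(\nu_jw_{j,j+1})^{-1}$. Since $w_{j,j+1}\ge cj$, letting $N\to\infty$ yields
\begin{equation}
G_n\le\sum_{j\ge n}\frac{\nu_n}{\nu_jw_{j,j+1}}\le\frac Cn .
\end{equation}
Let $r_m\le Cm$ be the total exit rate from shell $m$. Then $p_{u+t}(m,n)\ge e^{-r_mu}p_t(m,n)$, and integration over $u$ gives $p_t(m,n)\le r_mG_n$. Averaging over the initial state, $P_n(t)\le C/n$ for all $t$.

\emph{(iv) The entropy fluctuation.} By (iii), $Y\ge\ln n-C$, so $\|(\gamma t-Y)_+\|\le W+C$. By (ii), $\ell\le\gamma t+C$, so Eq.~\eqref{eq:Ytail} gives $\|(Y-\gamma t)_+\|\le C$. Hence $\sd(Y)$ is bounded, and Eq.~\eqref{eq:closed} follows.

\subsection*{The case $s=0$}

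By Eq.~\eqref{eq:low}, $\Pr[n\le\lambda t/(2b)]\le Ce^{-\lambda t/2}$, so $\|1/n\|\le C/t$. Eqs.~\eqref{eq:gen} and \eqref{eq:vardot} give
\begin{equation}
\frac{d\langle n\rangle}{dt}=\gamma+O(1/t),\qquad\frac{d\sigma^2}{dt}=\mathcal D+O\Bigl(\frac{1+\sigma}{t}\Bigr).
\end{equation}
Since $\sigma\to\infty$, the second equation implies $\dot\sigma\to0$, so $\sigma=o(t)$. It then implies $d\sigma^2/dt\to\mathcal D$. Eq.~\eqref{eq:bound} completes the proof of Eq.~\eqref{eq:openrate}.

\subsection*{A finite cutoff}

Let $N=E_{\max}$. The truncated and untruncated processes can be coupled so that they agree before $t_N$. The largest shell probability of the truncated process is therefore at most $\max_nP_n(t)+\Pr(t_N\le t)$.

For $s=1$ we have $\mathcal L(n+C)\le\gamma(n+C)$ for large $C$, and optional stopping gives $\Pr(t_N\le t)\le Ce^{\gamma t}/N$. For $s=0$ we have $\mathcal Ln\le C$, which gives $\Pr(t_N\le t)\le C(1+t)/N$. In the limits of Eq.~\eqref{eq:cutoff} the largest shell probability thus vanishes, and Eqs.~\eqref{eq:maxP} and \eqref{eq:bound} give $\beta_S\to\beta_H$.

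\section{The two-sector plateau at large cutoff}
\label{app:twosector}

Write $L=E_{\max}$, $\xi=\beta_2-\beta_1$ and $x=\langle\hat H_2\rangle/L$, where $\hat H_2$ is the energy of the tail. Constants in this appendix are independent of large $L$. Eq.~\eqref{eq:twosector} keeps both $\beta_i$ in $[\beta_R,\beta_0]$, so $V_1$ lies between positive constants. The normalized tail density has a uniformly bounded logarithmic derivative, and is therefore uniformly bounded. Hence $V_2\ge c$ and $\chi\ge c$.

Using $d\langle\hat H_2\rangle/d\beta_2=-V_2$, Eq.~\eqref{eq:twosector} gives
\begin{align}
\dot\xi&=-4\Bigl(\frac\chi{\tau_1}+\frac{1-\chi}{\tau_2}+\frac1{\tau_{R1}}\Bigr)\xi+4\Bigl(\frac1{\tau_{R1}}-\frac1{\tau_{R2}}\Bigr)(\beta_2-\beta_R),
\label{eq:xi}\\
L\dot x&=\frac{4\chi V_1}{\tau_1}\,\xi+\frac{4V_2}{\tau_{R2}}\,(\beta_2-\beta_R).
\label{eq:xdot}
\end{align}
Before $t_\times$ we have $\beta_2-\beta_R\ge b/2$, and $\tau_{R2}\to\infty$. Eq.~\eqref{eq:xi} then gives $\xi\ge0$, and $\xi\ge c$ for $t\ge\tau_1$. Thus $x$ increases, with $L\dot x\ge c$ on $[\tau_1,t_\times]$. Moreover $x(0)\to0$ and $x(t_\times)\to1$ as $L\to\infty$. For small $\eta>0$, the time spent with $x\notin[\eta,1-\eta]$ is at most $C(1+\eta L)$.

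Now consider any sequence of tail states with $L\to\infty$ and $x\in[\eta,1-\eta]$. The variable $r=E/L$ has a density proportional to $r^{-a}e^{yr}$ on $[E_0/L,1]$, where $y=(\beta_H-\beta_2)L$. If $y$ were bounded above along a subsequence, then $x\to0$ there, because $r^{-a}$ is not integrable at zero for $a\ge1$. If $y/L$ were bounded below by a positive constant, then $x\to1$. Hence $y\to\infty$ and $\beta_2\to\beta_H$.

For small fixed $\zeta>0$, the probability of $[\zeta,1-\zeta]$ relative to that of $[1-\zeta/2,1]$ is at most $2\zeta^{-a-1}e^{-y\zeta/2}$, which tends to zero. The distribution therefore concentrates at the two endpoints, and
\begin{equation}
V_2/L^2=x(1-x)+o(1).
\end{equation}
It follows that $\chi\to1$ and $\beta_S\to\beta_H$. These limits are uniform for $x\in[\eta,1-\eta]$, since the sequence was arbitrary.

In this range the first line of Eq.~\eqref{eq:twosector} reads $\dot\beta_1=-4(\tau_1^{-1}+\tau_{R1}^{-1})(\beta_1-\beta_1^*)+o(1)$. So $\beta_1=\beta_1^*+o(1)$ after a time $o(L)$, during which $x$ changes by $o(1)$ because $L\dot x$ is bounded. Eq.~\eqref{eq:xdot} becomes
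\begin{equation}
L\dot x=J_*\bigl[1+\kappa x(1-x)\bigr]+o(1).
\end{equation}
Integrating from $x=\eta$ to $x=1-\eta$, and letting first $L\to\infty$ and then $\eta\to0$, proves Eq.~\eqref{eq:plateau}. The initial and final stages occupy a fraction $O(\eta)+o(1)$ of $t_\times$, which gives the stated uniform convergence of $\beta_S$.

\end{document}
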